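\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}{Construction}

\begin{document}

\title{Stacked neighborly polytopes that are not vertex figures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vertex figures of a neighborly $2m$-polytope are simplicial, $(m-1)$-neighborly and $(m-1)$-stacked. In 1987, Bokowski and Shemer asked whether every $(2m-1)$-polytope with these properties is such a vertex figure. We show that the answer is negative for every $m\geq5$. Our counterexamples have $2m+3$ vertices, which is the minimum possible, and they form at least $m^{3m(1-o(1))}$ combinatorial types. They fail by a linear margin: the smallest even dimension of a neighborly polytope that has one of them as a quotient lies between $3m-4$ and $3m$.

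The construction adds pairs of almost opposite vectors to a Gale diagram, as in Padrol's Gale Sewing. Each pair leaves one sign free, and we choose these signs so that no further vector can balance the diagram.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A polytope is \emph{$k$-neighborly} when any $k$ of its vertices span a face, and a $d$-polytope is \emph{neighborly} when this holds for $k=\lfloor d/2\rfloor$. A simplicial $d$-polytope is \emph{$k$-stacked} when it has a triangulation with no interior face of dimension smaller than $d-k$. The two classes describe the equality cases of the Upper Bound Theorem~\cite{McMullen} and of the Generalized Lower Bound Theorem~\cite{McMullenWalkup,MuraiNevo}.

They meet at the vertex figures of even-dimensional neighborly polytopes. In 1973, Altshuler and Steinberg proved that all vertex figures of neighborly $4$-polytopes are stacked, and asked whether every stacked $3$-polytope arises in this way~\cite[Problem~1]{AltshulerSteinberg}. More generally, every vertex figure of a neighborly $2m$-polytope is simplicial, $(m-1)$-neighborly and $(m-1)$-stacked (see~\cite{BagchiDatta}). In 1987, Bokowski and Shemer~\cite{BokowskiShemer} posed the corresponding problem in all dimensions:
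\begin{quote}
\emph{Is every $(m-1)$-stacked $(m-1)$-neighborly simplicial $(2m-1)$-polytope a vertex figure of a neighborly $2m$-polytope?}
\end{quote}
(Here and below, polytopes are compared up to combinatorial equivalence.)

The evidence so far has been on the positive side. Padrol's Double Extension Theorem~\cite{Padrol} gives an affirmative answer for all lexicographic liftings of neighborly $(2m-2)$-polytopes. Miyata and Padrol~\cite{MiyataPadrol} confirmed the case $m=3$ with $9$ vertices by computer, as well as an oriented matroid version of the case $m=2$ with at most $11$ vertices. If one allows \emph{quotients}, that is, iterated vertex figures, then Kortenkamp~\cite{Kortenkamp} showed that every simplicial $d$-polytope with $d+4$ vertices is a quotient of a neighborly $(2d+4)$-polytope.

For a simplicial polytope $Q$, let $\delta(Q)$ be the smallest even dimension of a neighborly polytope that has $Q$ as a quotient. The problem of Bokowski and Shemer asks whether $\delta(Q)=2m$ for all the polytopes above. Our main result, which is completed in Section~\ref{sec:sharp}, shows that it is not.

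\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{For every $m\geq5$ there is an $(m-1)$-stacked $(m-1)$-neighborly simplicial $(2m-1)$-polytope $Q$ with $2m+3$ vertices such that}
\begin{equation}\label{eq:main}\tag{$\bigstar$}
3m-4\ \leq\ \delta(Q)\ \leq\ 3m .
\end{equation}
\emph{In particular, $Q$ is not a vertex figure of any neighborly $2m$-polytope.}
\medskip

The smallest of these polytopes has dimension $9$ and $13$ vertices.

\begin{remark}
The theorem says nothing about $m=2,3,4$. In particular, the original question of Altshuler and Steinberg remains open.
\end{remark}

The paper contains the following results.
\begin{enumerate}
\item We adapt the key step of Gale Sewing, in which a new vector of a Gale diagram is compensated by an almost opposite one, so that many pairs can be added at once (Lemma~\ref{lem:strips}). Balancing a diagram of rank~$3$ by giving each vector a lexicographic partner goes back to Kortenkamp~\cite{Kortenkamp}.
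\item This yields a stacked neighborly polytope $Q_\ep$ for each sign vector $\ep\in\{+,-\}^m$ (Construction~\ref{constr:Q}). The sign $\ep_i$ selects the last entry of the lexicographic extension that defines the $i$th partner.
\item If $\ep$ changes sign $\kappa$ times, then $\delta(Q_\ep)\geq2m+\kappa-3$ (Theorem~\ref{thm:lower}). The proof applies to all realizations of $Q_\ep$, thanks to Shemer's rigidity theorem.
\item For alternating $\ep$ this bound is off by at most $4$ (Proposition~\ref{prop:upper}), and there is no counterexample with fewer than $2m+3$ vertices (Proposition~\ref{prop:few}).
\item There are at least $m^{3m(1-o(1))}$ combinatorial types of polytopes as in Theorem~\ref{thm:main} (Theorem~\ref{thm:many}).
\end{enumerate}

\begin{observation}
The stacked triangulation of $Q_\ep$ is obtained by pulling a vertex, so it is regular and shellable. Adding either of these requirements to the definition of stackedness would therefore not change the answer.
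\end{observation}

Section~\ref{sec:prelim} fixes the notation and quotes the results that we need. A reader who only wants the counterexample can then go through Sections~\ref{sec:strips} and~\ref{sec:obstruction} and omit the rest.

\section{Gale diagrams and balanced configurations}\label{sec:prelim}

We refer to~\cite[Chapter~6]{Ziegler} and~\cite[Section~5.4]{Grunbaum} for background on Gale duality.

\subsection{Preliminaries}

We regard the vectors of a Gale diagram as linear forms on $\RR^r$. A finite configuration $W$ of forms is in \emph{general position} if any $r$ of them are linearly independent. A \emph{node} of $W$ is then a nonzero point of $\RR^r$ at which $r-1$ of the forms vanish. The sign vectors of $W$ at its nodes are its \emph{cocircuits}. The \emph{discrepancy} of $W$ at a point $h$ is
\[
D_W(h)=\sum_{w\in W}\sgn w(h).
\]

A $d$-polytope with $n$ vertices has a Gale diagram of rank $r=n-d-1$, with one form for each vertex. We use the same name for a vertex and its form, and we allow forms to be multiplied by positive scalars. The following facts are standard.
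\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} A proper subset $F$ of the vertices is the vertex set of a face if and only if the forms outside $F$ satisfy a linear relation whose coefficients are all positive.
\item\label{G2} Let $k\geq1$. A configuration is the Gale diagram of a $k$-neighborly polytope if and only if at least $k+1$ of its forms are positive at each nonzero point. If it is in general position, the polytope is simplicial.
\item\label{G3} Let $F$ be a face of a simplicial polytope $P$ such that $F\cup\{v\}$ is a face for every vertex $v$. Deleting $F$ from a Gale diagram of $P$ gives a Gale diagram of the quotient~$P/F$.
\end{enumerate}

\subsection{Neighborly polytopes and balanced configurations}

We only need balanced configurations that correspond to polytopes of even dimension, so we use the term in this restricted sense.

\begin{definition}
A configuration $W$ is \emph{balanced} if it is in general position and $D_W(h)=0$ at every node $h$.
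\end{definition}

\begin{proposition}[{see \cite[Proposition~3.2]{Sturmfels}}]\label{prop:balanced}
Let $d\geq2$ be even. A configuration of $d+r+1$ forms on $\RR^r$ is the Gale diagram of a neighborly $d$-polytope if and only if it is balanced.
\end{proposition}

In general, the face lattice of a polytope does not determine the cocircuits of its Gale diagram. For these polytopes it does.

\begin{theorem}[Shemer~\cite{Shemer}; see also {\cite[Theorem~4.2]{Sturmfels}}]\label{thm:rigid}
If two neighborly polytopes of even dimension are combinatorially equivalent, then their Gale diagrams have the same cocircuits under the induced bijection of vertices.
\end{theorem}

\subsection{Lexicographic extensions and Gale Sewing}

The \emph{lexicographic extension} of a configuration by $[w_1^{\pm},w_2^{\pm},\dots,w_r^{\pm}]$ adds the form $\pm w_1\pm\eta w_2\pm\dots\pm\eta^{r-1}w_r$, where $\eta>0$ is small. Gale Sewing is the iteration of the following result.

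\begin{theorem}[Double Extension Theorem {\cite[Theorem~4.2]{Padrol}}]\label{thm:double}
Let $B$ be balanced of rank~$r$. Extend it lexicographically by $p=[w_1^{\pm},\dots,w_r^{\pm}]$, with arbitrary signs, and then by $q=[p^-,w_1^-,\dots,w_{r-1}^-]$. Then $B\cup\{p,q\}$ is balanced.
\end{theorem}

By~\ref{G3}, the polytope with Gale diagram $B\cup\{p\}$ is a vertex figure of a neighborly polytope whenever $p$ is a lexicographic extension of $B$. Our counterexamples also have Gale diagrams of the form $B\cup\{p\}$ with $B$ balanced. However, we fix $p$ first and build $B$ around it, using lexicographic extensions that involve $p$.

\section{The strip construction}\label{sec:strips}

In this section and the next, $r=3$. It helps to picture a form as an oriented line in the projective plane, and a pair of almost opposite forms as a thin strip.

\subsection{Adding many pairs at once}

Let $\ell$ and $\omega$ be independent forms. Take $a$ close to $\ell$, and put $b=-a+\eta\omega$ with $\eta>0$ small. Away from the line $\ell=0$, the signs of $a$ and $b$ cancel. Where one of them vanishes, the other has the sign of $\omega$. We call $(\ell,\omega)$ a \emph{strip} and $\omega$ its \emph{width}.

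\begin{lemma}\label{lem:strips}
Let $s,t$ be forms on $\RR^3$ and let $(\ell_1,\omega_1),\dots,(\ell_N,\omega_N)$ be strips. Suppose that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:gp} The configuration $L=\{s,t,\ell_1,\dots,\ell_N\}$ is in general position.
\item\label{it:node} At each node $h$ of $L$, we have $\omega_k(h)\neq0$ whenever $\ell_k(h)=0$, and
\[
\sgn s(h)+\sgn t(h)+\sum_{k\,:\,\ell_k(h)=0}\sgn\omega_k(h)=0 .
\]
\item\label{it:twist} At each nonzero point with $\ell_k=\omega_k=0$, we have $st<0$ and $\ell_l\neq0$ for all $l\neq k$.
\end{enumerate}
If each $a_k$ is close enough to $\ell_k$ and each $\eta_k>0$ is small enough, then the forms $s$, $t$, $a_k$ and $b_k=-a_k+\eta_k\omega_k$, for $1\leq k\leq N$, make up a balanced configuration.
\end{lemma}

\begin{proof}
Let $h$ be a unit vector at which two of these forms vanish.

Suppose first that they are not a pair $\{a_k,b_k\}$. Then $h$ is close to a node $h_0$ of $L$. If $\ell_k(h_0)\neq0$, then $a_k(h)$ and $b_k(h)$ have opposite signs. If $\ell_k(h_0)=0$, then one of them is zero and the other equals $\eta_k\omega_k(h)$, which has the sign of $\omega_k(h_0)$. The forms $s$ and $t$ have the same signs at $h$ as at $h_0$. Hence the discrepancy at $h$ is the sum in~\ref{it:node}.

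If instead $a_k(h)=b_k(h)=0$, then $\omega_k(h)=0$, so $h$ is close to one of the points in~\ref{it:twist}. There the signs of $s$ and $t$ cancel, and so do those of every other pair.

In both cases the discrepancy is zero and no third form vanishes at $h$.
\end{proof}

\subsection{The polytopes $Q_\ep$}

From now on, $(x,y,z)$ are the coordinates of $\RR^3$ and
\[
s=y-z,\qquad t=-y-z,\qquad p=x-z .
\]
In the chart $y=1$, the forms $s$ and $t$ define the horizontal lines $z=1$ and $z=-1$.

\begin{constr}[The polytope $Q_\ep$]\label{constr:Q}
Let $m\geq3$ and $\ep\in\{+,-\}^m$.
\begin{itemize}[leftmargin=1cm]
\item Choose $m$ points $(\xi_i,\gamma_i)$ in the plane, no three on a line, such that
\begin{equation}\label{eq:data}
\xi_1<\dots<\xi_m,\qquad |\xi_i|,|\gamma_i|<\tfrac14,\qquad |\gamma_i-\gamma_k|<|\xi_i-\xi_k|\quad(i\neq k).
\end{equation}
\item Let $a_i=x-\xi_iy-\gamma_iz$.
\item Let $u_i=s$ if $\ep_i=+$, and $u_i=t$ if $\ep_i=-$.
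\item Fix $\lambda>0$. Let $\omega_i=-p-\lambda u_i$ and $b_i=-a_i+\eta\omega_i$, where $\eta>0$ is small.
\item Let $B=\{s,t,a_1,b_1,\dots,a_m,b_m\}$ and $V=B\cup\{p\}$.
\item $Q_\ep$ is the polytope with Gale diagram $V$.
\end{itemize}
\end{constr}

The determinants of $V$ are polynomials in $\eta$, so their signs do not depend on $\eta$ once it is small enough. The value of $\lambda$ plays no role in the proofs. When it is small, $b_i$ is the lexicographic extension by $[a_i^-,p^-,u_i^-]$. For every $\lambda$ we have the positive relation
\begin{equation}\label{eq:relation}
a_i+b_i+\eta\,p+\eta\lambda\,u_i=0 .
\end{equation}

\begin{lemma}\label{lem:signs}
The forms $s,t$ and the strips $(a_i,\omega_i)$ satisfy the hypotheses of Lemma~\ref{lem:strips}. The configuration $B$ is balanced and $V$ is in general position. Moreover, for each $i$ there are nodes $\sigma_i,\tau_i,\rho_i$ of $B$ with the following signs, where $k\neq i$.
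\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc|cc}
 & s & t & a_i & b_i & a_k & b_k\\ \hline
\sigma_i & 0 & - & 0 & + & \sgn(i-k) & \sgn(k-i)\\
\tau_i   & + & - & 0 & 0 & \sgn(i-k) & \sgn(k-i)\\
\rho_i   & + & 0 & 0 & - & \sgn(i-k) & \sgn(k-i)
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
We go through the points where two of the forms $s,t,a_1,\dots,a_m$ vanish. It suffices to check one point of each antipodal pair.

\emph{The point $s=t=0$.} This is $(1,0,0)$, where $p$ and all the $a_i$ equal $1$.

\emph{The points $a_i=a_k=0$.} Here $(\xi_i-\xi_k)y+(\gamma_i-\gamma_k)z=0$, so $|y|<|z|$ by~\eqref{eq:data}. Normalize $z=1$. Then $|x|<\frac12$, and $s$, $t$ and $p$ are negative. Hence $\omega_i$ and $\omega_k$ are positive. No third $a_l$ vanishes, because no three of the points $(\xi_l,\gamma_l)$ are collinear.

\emph{The points $a_i=s=0$.} Take $\sigma_i=(\xi_i+\gamma_i,1,1)$. Here $t$ and $p$ are negative, so $\omega_i>0$.

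\emph{The points $a_i=t=0$.} Take $\rho_i=(\xi_i-\gamma_i,1,-1)$. Here $s$ and $p$ are positive, so $\omega_i<0$.

On the segment $[\sigma_i,\rho_i]$ we have $a_i=0$, $y=1$ and $|z|\leq1$. Thus, for $k\neq i$, the form $a_k=(\xi_i-\xi_k)+(\gamma_i-\gamma_k)z$ has the sign of $i-k$ on the whole segment. This completes the proof of~\ref{it:gp} and~\ref{it:node}. Since $\omega_i$ changes sign along the segment, it vanishes at an interior point $\tau_i$, where $s>0>t$. This proves~\ref{it:twist}, and also~\eqref{eq:table} for small $\eta$.

By Lemma~\ref{lem:strips}, $B$ is balanced. The form $p$ is nonzero at all the points listed above, including $\tau_i$, where it equals $-\lambda u_i$. Every node of $B$ is close to one of these points, up to scaling. So $p$ vanishes at no node of $B$, and $V$ is in general position.
\end{proof}

\begin{proposition}\label{prop:stacked}
$Q_\ep$ is an $(m-1)$-stacked $(m-1)$-neighborly simplicial $(2m-1)$-polytope with $2m+3$ vertices. Its vertex figure at $p$ is a neighborly $(2m-2)$-polytope with Gale diagram~$B$.
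\end{proposition}

\begin{proof}
By Proposition~\ref{prop:balanced}, $B$ is the Gale diagram of a neighborly $(2m-2)$-polytope $R$. By~\ref{G2}, at least $m$ forms of $B$, and hence of $V$, are positive at each nonzero point. So $V$ is the Gale diagram of an $(m-1)$-neighborly simplicial polytope with $2m+3$ vertices and dimension $2m-1$. Since $m\geq3$, the vertex $p$ is adjacent to all the others, and $Q_\ep/p=R$ by~\ref{G3}.

Triangulate $Q_\ep$ by joining $p$ to the facets that do not contain it. An interior face has the form $G\cup\{p\}$, where $G$ is not a face of $R$. As $R$ is $(m-1)$-neighborly, $|G|\geq m$. Thus every interior face has dimension at least $m=(2m-1)-(m-1)$.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

In the diagram $V$, the line $p=0$ crosses the $i$th strip at a place where the discrepancy is $-\ep_i$. A form $q$ that balances $V$ must therefore have the sign $\ep_i$ there, although it can change sign only once along a segment. This rules out one particular Gale diagram of $Q_\ep$. To rule out all of them, we show that the face lattice already forces most of these crossings.

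We call an index $j$ \emph{inner} if there are $i<j<k$ with $\ep_i=\ep_k=-\ep_j$.

\begin{lemma}\label{lem:forced}
Let $V'$ be a Gale diagram, in general position, of a polytope combinatorially equivalent to $Q_\ep$, with its forms named as in $V$. For each inner index $j$ there is a point $h_j\in\RR^3$ with $p(h_j)=a_j(h_j)=0$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:disc} $D_{V'}(h_j)=-\ep_j$;
\item\label{it:between} if $i<j<k$ are inner, then $h_j$ is a positive combination of $h_i$ and $h_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout the proof, all forms are those of $V'$. By~\ref{G3} and Proposition~\ref{prop:stacked}, $V'\setminus\{p\}$ is a Gale diagram of a polytope equivalent to the neighborly polytope $Q_\ep/p$. By Theorem~\ref{thm:rigid}, it has the same cocircuits as $B$. So there are points $\sigma_i,\tau_i,\rho_i$ at which the forms of $V'\setminus\{p\}$ have the signs in~\eqref{eq:table}.

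By~\eqref{eq:relation} and~\ref{G1}, the complement of $\{a_i,b_i,p,u_i\}$ is a facet of $Q_\ep$. Hence these four forms also satisfy a positive relation in $V'$. Evaluating it at the points of~\eqref{eq:table} gives
\begin{equation}\label{eq:pins}
\begin{aligned}
p(\tau_i)<0\ \text{ and }\ p(\sigma_i)<0&\qquad\text{if }\ep_i=+,\\
p(\tau_i)>0\ \text{ and }\ p(\rho_i)>0&\qquad\text{if }\ep_i=-.
\end{aligned}
\end{equation}

Now let $j$ be inner, and choose $i<j<k$ with $\ep_i=\ep_k=-\ep_j$.

Suppose that $\ep_j=-$. By~\eqref{eq:table}, $a_j(\sigma_i)<0<a_j(\sigma_k)$, so $a_j$ vanishes at some positive combination of $\sigma_i$ and $\sigma_k$. At this point $s=0$ and $t<0$. It is therefore a positive multiple of $\sigma_j$. Since $p$ is negative at $\sigma_i$ and $\sigma_k$ by~\eqref{eq:pins}, we obtain
\[
p(\sigma_j)<0<p(\tau_j).
\]
Let $h_j$ be a positive combination of $\sigma_j$ and $\tau_j$ at which $p$ vanishes. Then $b_j(h_j)>0$.

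Suppose that $\ep_j=+$. In the same way, $a_j$ vanishes at a positive combination of $\rho_i$ and $\rho_k$, where $t=0$ and $s>0$. This is a positive multiple of $\rho_j$, and~\eqref{eq:pins} gives
\[
p(\tau_j)<0<p(\rho_j).
\]
Let $h_j$ be a positive combination of $\tau_j$ and $\rho_j$ at which $p$ vanishes. Then $b_j(h_j)<0$.

In both cases, the signs at $h_j$ are
\begin{equation}\label{eq:hj}
p=a_j=0,\quad s>0>t,\quad \sgn b_j=-\ep_j,\quad \sgn a_l=-\sgn b_l=\sgn(j-l)\ \ (l\neq j).
\end{equation}
Adding them proves~\ref{it:disc}. For~\ref{it:between}, note that $a_j(h_i)<0<a_j(h_k)$ by~\eqref{eq:hj}. Hence there is a positive combination of $h_i$ and $h_k$ at which $p=a_j=0$ and $s>0$. It must be a positive multiple of~$h_j$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\kappa$ be the number of indices $i$ with $\ep_i\neq\ep_{i+1}$. Then
\[
\delta(Q_\ep)\geq2m+\kappa-3 .
\]
\end{theorem}

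\begin{proof}
Let $P$ be a neighborly polytope of even dimension that has $Q_\ep$ as a quotient. The polytope $P$ is simplicial and $Q_\ep$ is not a simplex, so $Q_\ep$ is equivalent to $P/F$ for some face~$F$. Write $|F|$ for the number of vertices of $F$. Since $\dim P=2m-1+|F|$, we have to show that $|F|\geq\kappa-2$.

We may assume that $\kappa\geq3$, and also that $|F|\leq m-1$, because $\kappa\leq m-1$. As $P$ is $m$-neighborly, \ref{G3} applies to $F$. Thus $P$ has a Gale diagram $W=V'\cup F$, where $V'$ is a Gale diagram of $P/F$. By Proposition~\ref{prop:balanced}, $W$ is balanced. In particular, $V'$ is in general position.

The vector $\ep$ consists of $\kappa+1$ maximal runs of equal signs. Pick one index from each run other than the first and the last. We obtain inner indices $j_1<\dots<j_{\kappa-1}$ whose signs alternate. The points $h_{j_1},\dots,h_{j_{\kappa-1}}$ of Lemma~\ref{lem:forced} are nodes of $W$, and no form of $F$ vanishes at any of them. Since $W$ is balanced, part~\ref{it:disc} of the lemma gives
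\[
D_F(h_j)=-D_{V'}(h_j)=\ep_j\qquad\text{for }j=j_1,\dots,j_{\kappa-1}.
\]
Hence, at each of the $\kappa-2$ steps of the sequence $h_{j_1},\dots,h_{j_{\kappa-1}}$, some form of $F$ changes sign. By part~\ref{it:between}, a linear form changes sign at most once along this sequence. Therefore $|F|\geq\kappa-2$.
\end{proof}

\begin{corollary}\label{cor:notvertexfigure}
If $\ep$ has at least four sign changes, then $Q_\ep$ is not a vertex figure of any neighborly $2m$-polytope.
\end{corollary}

The hypothesis holds for all but $O(m^3)$ of the $2^m$ sign vectors.

\begin{example}
Let $m=5$, $\ep=(+,-,+,-,+)$ and $\lambda=1$, and take $\xi_i=i/25$ and $\gamma_i=i^2/250$. The Gale diagram of $Q_\ep$ consists of $s$, $t$, $p$ and the ten forms
\[
a_i=x-\frac{i}{25}\,y-\frac{i^2}{250}\,z,\qquad b_i=-a_i+\eta\bigl(2z-x+(-1)^iy\bigr),\qquad 1\leq i\leq5 .
\]
This is a $4$-stacked $4$-neighborly simplicial $9$-polytope with $13$ vertices. The inner indices are $2$, $3$ and $4$. In any Gale diagram of it, a balancing form would have to be negative at $h_2$ and $h_4$ and positive at $h_3$, which is a positive combination of the other two.
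\end{example}

\section{Sharpness}\label{sec:sharp}

In this section we show that the bound of Theorem~\ref{thm:lower} is nearly attained, and that the number of vertices of our counterexamples cannot be reduced.

\subsection{The dimension}

One extra strip suffices to reverse the discrepancy at a crossing of the line $p=0$. Once all the crossings agree, $p$ can be compensated by an almost opposite form, as in Theorem~\ref{thm:double}.

\begin{proposition}\label{prop:upper}
Let $N=\{i:\ep_i=-\}$. Then $\delta(Q_\ep)\leq2m+2|N|$.
\end{proposition}

\begin{proof}
We work with the coordinates of Construction~\ref{constr:Q} and the points $\sigma_i,\rho_i$ from the proof of Lemma~\ref{lem:signs}. The form $p$ is negative at $\sigma_i$ and positive at $\rho_i$. So it vanishes at an interior point $\pi_i$ of the segment between them, where $s>0>t$. Explicitly, $\pi_i=(x_i,1,x_i)$ with $x_i=\xi_i/(1-\gamma_i)$, and $|x_i|<\frac13$.

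\emph{Step 1: the new strips.} Let $\omega'=-p-\lambda s$. For $i\in N$, let $\ell_i'=a_i+\beta p$ with $\beta>0$ small. We claim that the strips $(\ell_i',\omega')$, together with the old ones, satisfy the hypotheses of Lemma~\ref{lem:strips}.

The verifications in Lemma~\ref{lem:signs} hold for either choice of $u_i$, and they are stable under small perturbations of $a_i$. So we only have to check the conditions that involve both $a_i$ and $\ell_i'$. These two lines meet at $\pi_i$, and no other line of the system passes through this point. At $\pi_i$ we have
\[
s>0>t,\qquad \omega_i=-\lambda t>0,\qquad \omega'=-\lambda s<0,
\]
which gives~\ref{it:gp} and~\ref{it:node}. Neither width vanishes at $\pi_i$, which gives~\ref{it:twist}.

For $i\in N$, put $c_i=\ell_i'+\theta\omega'$ and $d_i=-\ell_i'+\theta\omega'$. We choose first $\beta$, then $\theta>0$, and then $\eta$, each sufficiently small. By Lemma~\ref{lem:strips}, the configuration $B^+=B\cup\{c_i,d_i:i\in N\}$ is balanced.

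\emph{Step 2: the discrepancy along $p=0$.} No form of $B^+$ vanishes at $(1,0,1)$, so we can parametrize the line $p=0$ by $(x,1,x)$. The forms of $B^+$ vanish on it at the following points, one form at each.
\begin{itemize}[leftmargin=1cm]
\item $a_i$ or $b_i$ with $i\notin N$, near $\pi_i$. The partner has the sign of $\omega_i(\pi_i)<0$, and all the other signs cancel. So $D_{B^+}=-1$.
\item $a_i$ or $b_i$ with $i\in N$, near $\pi_i$. The partner is positive. Both $c_i$ and $d_i$ are negative, because they equal $\theta\omega'<0$ at $\pi_i$ and $\eta\ll\theta$. So $D_{B^+}=-1$.
\item $c_i$ or $d_i$, near $\pi_i$. The partner is negative. Here $a_i=\mp\theta\omega'$, so $a_i$ and $b_i$ have opposite signs, again because $\eta\ll\theta$. So $D_{B^+}=-1$.
\item $s$, at $x=1$. Here $t<0$ and all pairs cancel, so $D_{B^+}=-1$.
\item $t$, at $x=-1$. Here $s>0$ and all pairs cancel, so $D_{B^+}=+1$.
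\end{itemize}
In particular, $B^+\cup\{p\}$ is in general position. Moreover, the form $w=2x+y$ satisfies $\sgn w=-D_{B^+}$ at all these points.

\emph{Step 3: compensating $p$.} Let $q=-p+\zeta w$ with $\zeta>0$ small, and let $W=B^+\cup\{p,q\}$. At the nodes of $B^+$, the signs of $p$ and $q$ cancel. Where a form of $B^+$ vanishes together with $p$ or $q$, the other one of these two equals $\zeta w$, and it cancels $D_{B^+}$ by Step~2. Finally, $p=q=0$ at $(-\frac12,1,-\frac12)$, where $s>0>t$ and all pairs cancel. Hence $W$ is balanced.

By Proposition~\ref{prop:balanced}, $W$ is the Gale diagram of a neighborly polytope $P$ of dimension $2m+2|N|$. By~\ref{G1}, the set $F=W\setminus V$ is a face of $P$, and $P/F$ has the face lattice of $Q_\ep$.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
For every $m\geq5$ there is an $(m-1)$-stacked $(m-1)$-neighborly simplicial $(2m-1)$-polytope $Q$ with $2m+3$ vertices such that
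\begin{equation}\tag{\ref{eq:main}}
3m-4\ \leq\ \delta(Q)\ \leq\ 3m .
\end{equation}
In particular, $Q$ is not a vertex figure of any neighborly $2m$-polytope.
\end{theorem}

\begin{proof}
Let $Q=Q_\ep$ with $\ep=(+,-,+,-,\dots)$. It has the stated properties by Proposition~\ref{prop:stacked}. Since $\kappa=m-1$ and $|N|=\lfloor m/2\rfloor$, Theorem~\ref{thm:lower} and Proposition~\ref{prop:upper} give~\eqref{eq:main}. Finally, $3m-4>2m$ for $m\geq5$.
\end{proof}

\subsection{The number of vertices}

With fewer vertices the Gale diagram has rank at most~$2$, and there stackedness is exactly what is needed to balance it.

\begin{proposition}\label{prop:few}
Let $m\geq2$. Every $(m-1)$-stacked $(m-1)$-neighborly simplicial $(2m-1)$-polytope $Q$ with at most $2m+2$ vertices is a vertex figure of a neighborly $2m$-polytope.
\end{proposition}

\begin{proof}
With $2m$ vertices, $Q$ is a simplex. With $2m+1$ vertices, its Gale diagram has rank~$1$, with $m$ forms of one sign and $m+1$ of the other, and one more form balances it.

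Suppose that $Q$ has $2m+2$ vertices. After a small perturbation, its Gale diagram $V$ is in general position in rank~$2$. The nodes cut the unit circle into arcs. By~\ref{G2}, the discrepancy on each arc is $-2$, $0$ or $2$, and it changes by $2$ at each node. We call the closed arcs with discrepancy $-2$ \emph{low} and those with discrepancy $2$ \emph{high}. These arcs are pairwise disjoint, and the antipode of a low arc is high.

Let $T$ be an $(m-1)$-stacked triangulation of $Q$. Every triangulation of a $d$-polytope with $d+3$ vertices is regular~\cite{Lee}. Hence there is a nonzero form $w$ such that a set $G$ of vertices is a face of $T$ if and only if $w$ lies in the cone spanned by $V\setminus G$ (see~\cite[Chapter~5]{DRS}).

Let $A$ be a low arc, and let $M$ be the set of the $m$ forms that are positive in its interior. By~\ref{G1}, $M$ is not a face of $Q$. It is not a face of $T$ either, because interior faces of $T$ have at least $m+1$ vertices. The two forms that vanish at the ends of $A$ belong to $V\setminus M$. So the cone spanned by $V\setminus M$ consists of all the forms that are nonpositive on $A$. We conclude that $w$ is not negative on the whole of any low arc.

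Suppose that the low arcs are not consecutive in the cyclic order of the low and high arcs. Then there are six arcs $A_1,A_2,A_3,-A_1,-A_2,-A_3$, in this cyclic order, that are alternately high and low. The line $w=0$ meets at most one antipodal pair of them. Thus $w$ is negative on two consecutive ones, one of which is low, a contradiction.

Therefore some form $q$ is positive on all low arcs and negative on all high arcs. Each node of $V$ is an end of exactly one such arc, so $q$ cancels the discrepancy there. The nodes of $q$ lie inside arcs of discrepancy zero. Hence $V\cup\{q\}$ is balanced, and the claim follows from Proposition~\ref{prop:balanced} and~\ref{G3}.
\end{proof}

\section{Many counterexamples}\label{sec:many}

Construction~\ref{constr:Q} leaves the order type of the points $(\xi_i,\gamma_i)$ completely free, and the face lattice of $Q_\ep$ remembers it.

\begin{theorem}\label{thm:many}
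As $m\to\infty$, there are at least $m^{3m(1-o(1))}$ unlabeled combinatorial types of polytopes with the properties in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
There are at least $m^{4m(1-o(1))}$ labeled order types of $m$ points in general position in the plane~\cite{GoodmanPollack,Alon}, and hence at least $m^{3m(1-o(1))}$ unlabeled ones. Each of them has a realization that satisfies~\eqref{eq:data}: rotate the points so that their first coordinates are distinct, number them from left to right, compress the second coordinate, and scale. For each order type, construct $Q_\ep$ with $\ep=(+,-,+,-,\dots)$.

Suppose that we are given the face lattice of $Q_\ep$, the vertex $p$ and the set $\{a_1,\dots,a_m\}$. By Theorem~\ref{thm:rigid}, applied to $Q_\ep/p$, these data determine the oriented matroid of $B$. Its restriction to $\{a_1,\dots,a_m\}$ determines the order type of the points up to reflection. Thus each unlabeled combinatorial type arises from at most $2(2m+3)2^{2m+2}$ order types, and the bound follows.
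\end{proof}

Our obstruction needs three inner indices with alternating signs, and hence five strips. Each strip adds two to the dimension, so the remaining cases will require something different.

\begin{question}
Does the problem of Bokowski and Shemer have a negative answer for $m=3$ or $m=4$? For $m=2$, is every stacked $3$-polytope a vertex figure of a neighborly $4$-polytope?
\end{question}

By Proposition~\ref{prop:few} and the enumeration in~\cite{MiyataPadrol}, a counterexample for $m=3$ would need at least $10$ vertices.

\end{document}
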